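\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{ex}[theo]{Example}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mix}{\mathfrak{a}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\vto}{\xrightarrow{v}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Stable domains of attraction for absolutely regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent and identically distributed summands, attraction to a non-Gaussian stable law is equivalent to regular variation of a single random variable. We prove an equivalence of this kind for every absolutely regular stationary sequence. There is no assumption on the mixing rate, the tails, the clusters of extremes or the small values. The sequence is cut into cycles at its visits to a set on which it forgets its past uniformly; such sets always exist. The partial sums have a given stable limit if and only if independent copies of one cycle have that limit. For index $\alpha\ne1$, this says that the centered sum over one cycle is regularly varying. We deduce a converse to the functional limit theorem of Basrak, Krizmani\'c and Segers: every absolutely regular sequence with a non-Gaussian stable limit differs by a coboundary from a sequence which satisfies all their hypotheses, has isolated extremes, and obeys the invariance principle in Skorohod's $J_1$ topology. We also find necessary and sufficient conditions for $J_1$ and $M_1$ convergence of the original partial sum process. The converse extends to strong mixing at a logarithmic rate, but fails for strong mixing in general.
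\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F05, 60F17; secondary 60G10, 60G52.

\noindent\emph{Key words and phrases.} Absolute regularity, coboundary, domain of attraction, functional limit theorem, inducing, regular variation, stable processes.

\section{Introduction}

Let $(X_t)_{t\in\ZZ}$ be a strictly stationary sequence of real random variables, and put $S_n=X_1+\cdots+X_n$. We wish to know when there are constants $a_n\to\infty$ and $\mu_n$ such that
\begin{equation}\label{eS}
\frac{S_n-n\mu_n}{a_n}\dto G,
\end{equation}
where $G$ is a nondegenerate stable law of index $\alpha\in(0,2)$. We then say that $(X_t)$ is \emph{attracted} to $G$. We also wish to know what \eqref{eS} implies for the process
\[
V_n(s)=a_n^{-1}\bigl(S_{\lfloor ns\rfloor}-\lfloor ns\rfloor\mu_n\bigr),\qquad s\ge0 .
\]

In the i.i.d.\ case both questions have complete answers. By the theorem of Doeblin and Gnedenko \cite{GK}, attraction to an $\alpha$-stable law holds if and only if $X_1$ is \emph{regularly varying with index $\alpha$}. This means that $\Pr(|X_1|>x)$ varies regularly with index $-\alpha$ and that $\Pr(X_1>x)/\Pr(|X_1|>x)$ has a limit. By a theorem of Skorohod \cite{Sk57}, $V_n$ then converges to a stable L\'evy process in the $J_1$ topology.

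For dependent sequences, the standard theory gives sufficient conditions. It was developed by Davis \cite{Da}, Davis and Hsing \cite{DH} and Bartkiewicz et al.\ \cite{BJMW}, among others. A functional version that allows clusters is due to Basrak, Krizmani\'c and Segers \cite{BKS}. They assume joint regular variation, a mixing condition, finite mean cluster size and, for $\alpha\ge1$, negligibility of the small values. They obtain $M_1$ convergence provided the extremes in a cluster have one sign. Basrak, Planini\'c and Soulier \cite{BPS} removed the sign restriction by enlarging the path space. The condition on small values is still an obstacle in applications; see Nicol, Singh and T\"or\"ok \cite{NST}. Moreover, regular variation is not necessary. Bounded sequences can satisfy \eqref{eS} (Gou\"ezel \cite{Go04}), and so can $1$-dependent sequences with no moment of any positive order \cite{BJMW}.

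Necessary and sufficient conditions are known in two forms. Those of Denker and Jakubowski \cite{DJ} and Jakubowski \cite{Ja93,Ja97} apply to general mixing sequences, but they are asymptotic statements about sums over blocks of growing length. Conditions on the tail of one random variable have required additional structure. Examples are the regeneration cycles of a Markov chain (Kimbleton \cite{Ki}; see also Mikosch and Wintenberger \cite{MW}) and the spectral gap of a Gibbs--Markov map (Gou\"ezel \cite{Go10}). Samur \cite{Sa} studied $\phi$-mixing arrays. Tyran-Kami\'nska \cite{TK} and Krizmani\'c \cite{Kr} characterized $J_1$ convergence for regularly varying sequences, and the latter paper also gives conditions under which $J_1$ convergence forces regular variation.

Our main theorem solves the domain of attraction problem for all absolutely regular ($\beta$-mixing) sequences. Every such sequence has \emph{uniform sets}. These are events $A$, determined by the past, on which the conditional law of the future is uniformly tight and approaches equilibrium uniformly. Their definition involves neither $\alpha$ nor the norming constants. Fix any one of them, let $\tau$ be the first return time to $A$, and let $W=S_\tau$. Successive cycles between visits to $A$ are in general dependent. We show that, nevertheless, \eqref{eS} is equivalent to
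\begin{equation}\label{eC}
\frac1{a_n}\sum_{i=1}^{\lfloor n\Pr(A)\rfloor}(W_i-\tau_i\mu_n)\dto G,
\end{equation}
where the $(W_i,\tau_i)$ are \emph{independent} copies of $(W,\tau)$ under $\Pr(\,\cdot\mid A)$. For $\alpha<1$, attraction is therefore equivalent to regular variation of $W$. For $\alpha>1$, it is equivalent to regular variation of $W-\mu\tau$, with $\mu$ chosen to make the mean zero.

It follows that the hypotheses of \cite{BKS} are necessary up to a coboundary. Whenever \eqref{eS} holds, there is a stationary sequence $(g_t)$, a causal function of the given one, such that $X_t+g_t-g_{t-1}$ is jointly regularly varying, has isolated extremes and negligible small values, and satisfies the $J_1$ invariance principle. In this sense clusters, changes of sign and the lack of regular variation can all be removed. The statement also holds for strongly mixing sequences whose coefficients satisfy $\sum_m\mix(m)/m<\infty$. It is false for a $\rho$-mixing sequence with $\rho(m)=O(1/\log\log m)$.

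Several ingredients of the method are borrowed. Uniform sets are obtained from Egorov's theorem, as are their namesakes in infinite ergodic theory (Aaronson \cite{Aa}). Tightness is proved with Ottaviani's inequality and stopping times, in the manner of Aldous \cite{Al}. The use of coboundaries in limit theorems goes back to Gordin \cite{Gor}. Passing from an induced system to the original one is a standard device in dynamics, and the sufficiency half of our $M_1$ criterion is close to a theorem of Melbourne and Zweim\"uller \cite{MZ}. In that literature the limit theorem for the induced system is an input, usually supplied by a Markov structure. Here we assume no such structure, and the implications go both ways. A scaling argument takes the place of any estimate on the small values.

Section~\ref{S2} introduces uniform sets and proves a limit theorem for the path observed at its visits to them. Section~\ref{S3} contains the main theorem, its consequences for functional convergence, and a discussion of the hypotheses. Section~\ref{S4} gives examples, including the counterexample.

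\section{Absolutely regular sequences}\label{S2}

We first define the cycles (Section~\ref{S21}) and record a compactness property of finite-dimensional distributions (Section~\ref{S22}). The main result of the section is Theorem~\ref{Tskel}. It reads off the L\'evy measure and the drift of a limit process from the law of one cycle.

\subsection{Uniform sets}\label{S21}

Let $X_t=\varphi(\Phi_t)$, where $(\Phi_t)_{t\in\ZZ}$ is a stationary sequence in a Polish space and $\varphi$ is measurable. One may take $\Phi_t=X_t$. We work on the canonical space, with shift $T$. Put $\F_t=\sigma(\Phi_i:i\le t)$ and $\F^t=\sigma(\Phi_i:i\ge t)$. Write $\Pr_0$ and $\E_0$ for regular conditional probability and expectation given $\F_0$. Define $S_t$ for all $t\in\ZZ$ by $S_0=0$ and $S_t-S_{t-1}=X_t$. Set
\[
\beta_m=\sup_{B\in\F^m}|\Pr_0(B)-\Pr(B)|,\qquad
\mix(m)=\sup_{B'\in\F_0,\,B\in\F^m}|\Pr(B'\cap B)-\Pr(B')\Pr(B)|.
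\]
The sequence is \emph{absolutely regular} if $\E\beta_m\to0$, and \emph{strongly mixing} if $\mix(m)\to0$. The first property implies the second, which implies ergodicity; see Bradley \cite{Br}. Strong mixing is assumed throughout. The letter $C$ denotes a constant that may change from line to line.

\begin{cond}[Uniform set]\label{Cunif}
The event $A\in\F_0$ has positive probability, and
\begin{itemize}
\item[(U1)] $\esssup_A\beta_m\to0$ as $m\to\infty$;
\item[(U2)] for every $i\ge1$, $\esssup_A\Pr_0(|X_i|>x)\to0$ as $x\to\infty$.
\end{itemize}
\end{cond}

\begin{lem}\label{Lexist}
An absolutely regular sequence has uniform sets of probability arbitrarily close to one.
\end{lem}

\begin{proof}
The variables $\beta_m$ decrease, so they tend to zero almost surely. For each $i$, so does $\Pr_0(|X_i|>m)$. Apply Egorov's theorem on $\F_0$ to each of these countably many sequences, with exceptional sets of small total probability.
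\end{proof}

Let $A\in\F_0$ be any event with $p=\Pr(A)>0$. A time $t$ is a \emph{visit} if $T^t\omega\in A$, and a \emph{cycle} is the stretch between two consecutive visits. Let $\tau$ be the first visit after time $0$, let $W=S_\tau$, and let $\sigma(t)$ be the last visit at or before $t$. Kac's formula states that, for nonnegative or integrable $H$,
\begin{equation}\label{eKac}
\E H=\E\Bigl[\sum_{i=1}^{\tau}H\circ T^i;A\Bigr].
\end{equation}
In particular $\E[\tau;A]=1$, and hence
\begin{equation}\label{elong}
\E[n+\tau;\,A,\ \tau>\delta n]\to0\qquad\text{for every }\delta>0 .
\end{equation}
By a union bound, the longest cycle meeting $[0,n]$ has length $o_{\Pr}(n)$.

\subsection{Finite-dimensional limits}\label{S22}

For the rest of Section~\ref{S2}, the index $n$ runs through an arbitrary infinite set of positive integers. We fix constants with $c_n\to\infty$ and $\mu_n/c_n\to0$, and write
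\[
Z^n_t=(S_t-t\mu_n)/c_n,\qquad t\in\ZZ .
\]

\begin{lem}\label{Lfidi}
Suppose that the family of all $Z^n_t$ with $0\le t\le n$ is tight. Then
\begin{equation}\label{econt}
\lim_{\delta\downarrow0}\limsup_{n}\max_{0\le t\le\delta n}\Pr(|Z^n_t|>x)=0,\qquad x>0 .
\end{equation}
Moreover, every subsequence has a further subsequence along which the finite-dimensional distributions of $(Z^n_{\lfloor ns\rfloor})_{s\ge0}$ converge to those of a L\'evy process.
\end{lem}

\begin{proof}
The increments of $Z^n$ over a fixed number $k$ of disjoint intervals, which may depend on $n$, are asymptotically independent. Indeed, deleting the first $m$ summands of each interval (all of them, if there are fewer) changes the increments by $o_{\Pr}(1)$. The joint characteristic function of what remains factorizes up to an error $16k\mix(m)$. Now let $n$, and then $m$, tend to infinity.

Let $t_n=o(n)$, and let $\lambda$ be a limit point of the laws of $Z^n_{t_n}$. Then $\lambda^{*k}$ is a limit point of the laws of $Z^n_{kt_n}$. The convolution powers of $\lambda$ thus form a tight family, which forces $\lambda=\delta_0$. This proves \eqref{econt}.

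A diagonal argument gives convergence at rational times, and \eqref{econt} extends it to all times. The limit is continuous in probability and has stationary independent increments.
\end{proof}

\subsection{Convergence of the skeleton}\label{S23}

The \emph{skeleton} is the process
\[
\widehat V_n(s)=Z^n_{\sigma(\lfloor ns\rfloor)}-Z^n_{\sigma(0)},\qquad s\ge0 .
\]
Its jumps $\zeta^n_t=Z^n_{\sigma(t)}-Z^n_{\sigma(t-1)}$ form a stationary sequence. Splitting according to the length of the cycle that ends at $t$ shows that
\begin{equation}\label{ejump}
\E f(\zeta^n_t)=\E[f(Z^n_\tau);A]\qquad\text{for bounded measurable $f$ with }f(0)=0 .
\end{equation}
The law of $Z^n_{\sigma(t)}-Z^n_t$ does not depend on $t$, and $Z^n_{\sigma(0)}\to0$ almost surely. Hence
\begin{equation}\label{eclose}
\sup_{t\ge0}\Pr\bigl(|\widehat V_n(t/n)-Z^n_t|>x\bigr)\to0,\qquad x>0 .
\end{equation}
For an integer $h\ge1$ and $x>0$, put
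\[
\theta_n(h,x)=\esssup_A\frac1h\sum_{t=1}^{2h}\Pr_0(|Z^n_t|>x).
\]

\begin{cond}[Conditional continuity]\label{Ccont}
For every $x>0$, $\ \lim_{\delta\downarrow0}\limsup_n\theta_n(\lceil\delta n\rceil,x)=0$.
\end{cond}

\begin{lem}\label{Ltransfer}
Let $A$ be a uniform set and $\eta>0$. There are numbers $\eps_n\to0$ such that, almost surely on $A$,
\[
\Pr_0(|Z^n_t|>x+\eta)\le\Pr(|Z^n_t|>x)+\eps_n\qquad\text{for all }t\ge1,\ x>0.
\]
In particular, \eqref{econt} implies Condition~\ref{Ccont}.
\end{lem}

\begin{proof}
Fix $m$. Since $Z^n_t-Z^n_m$ is $\F^m$-measurable for $t>m$, the left-hand side is at most
\[
\Pr_0\Bigl(\max_{1\le i\le m}|Z^n_i|>\eta/2\Bigr)+\beta_m+\Pr(|Z^n_m|>\eta/2)+\Pr(|Z^n_t|>x).
\]
As $n\to\infty$, the third term tends to zero, and by (U2) so does the first, uniformly on $A$. Now let $m\to\infty$ and use (U1).
\end{proof}

Given $x>0$, define stopping times as follows. Let $\kappa_0$ be the first visit at or after $0$. Let $\kappa_{j+1}$ be the first visit $t>\kappa_j$ with $|Z^n_t-Z^n_{\kappa_j}|>2x$. Write $N_n(L)$ for the number of $j\ge0$ with $\kappa_j\le Ln$. At positive times other than the $\kappa_j$, we have $|\zeta^n_t|\le4x$.

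\begin{lem}\label{Lott}
On $\{\kappa_j<\infty\}$,
\begin{equation}\label{eott}
\Pr(\kappa_{j+1}-\kappa_j\le h\mid\F_{\kappa_j})\le2\theta_n(h,x).
\end{equation}
If $\theta_n(h,x)\le1/4$, then $\E N_n(L)^2\le C(1+Ln/h)^2$ with an absolute constant $C$.
\end{lem}

\begin{proof}
Write $\theta=\theta_n(h,x)$. By stationarity it suffices to bound $\Pr_0(\kappa_1\le h)$ on $A$, and we may assume $\theta\le1/2$. Let $U$ be uniform on $\{h+1,\dots,2h\}$ and independent of everything else. The time $\kappa_1$ is a visit, so on $\{\kappa_1\le h\}$ we have $\Pr(|Z^n_U-Z^n_{\kappa_1}|>x\mid\F_{\kappa_1})\le\theta$. Therefore, on $A$,
\[
(1-\theta)\Pr_0(\kappa_1\le h)\le\Pr_0(|Z^n_U|>x)\le\theta ,
\]
which gives \eqref{eott}.

If $\theta\le1/4$, each gap $\kappa_{j+1}-\kappa_j$ exceeds $h$ with conditional probability at least $1/2$. At most $Ln/h$ such gaps fit into $[0,Ln]$. So $N_n(L)$ is stochastically dominated by the number of tosses of a fair coin needed to obtain $\lfloor Ln/h\rfloor+1$ heads.
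\end{proof}

Put $\chi(x)=\max(-1,\min(x,1))$. A L\'evy process $V$, or the law of $V(1)$, has \emph{triple} $(v,\nu,b)$ if
\[
\log\E e^{izV(1)}=-\tfrac12vz^2+ibz+\int\bigl(e^{izx}-1-iz\chi(x)\bigr)\nu(\rmd x).
\]
The arrow $\vto$ denotes vague convergence on $[-\infty,\infty]\setminus\{0\}$.

\begin{theo}\label{Tskel}
Let $A\in\F_0$ have positive probability and satisfy Condition~\ref{Ccont}. Suppose that the finite-dimensional distributions of $(Z^n_{\lfloor ns\rfloor})_{s\ge0}$ converge to those of a L\'evy process $V$ with triple $(v,\nu,b)$. Then $\widehat V_n\dto V$ in $D[0,\infty)$ with the $J_1$ topology, and
\begin{equation}\label{echar}
n\Pr(A,\ Z^n_\tau\in\cdot\,)\vto\nu,\qquad n\E[\chi(Z^n_\tau);A]\to b .
\end{equation}
\end{theo}

\begin{proof}
Fix $x$ and $L$. By Condition~\ref{Ccont} and Lemma~\ref{Lott}, $N_n(L)$ is bounded in $L^2$. By \eqref{eott},
\begin{equation}\label{espace}
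\Pr(\kappa_j\le Ln\text{ and }\kappa_{j+1}-\kappa_j\le\delta n\text{ for some }j)\le2\theta_n(\lceil\delta n\rceil,x)\,\E N_n(L).
\end{equation}
This tends to zero as $n\to\infty$ and then $\delta\downarrow0$. Off this event, the points $0,\kappa_1/n,\kappa_2/n,\dots$ define half-open intervals that cover $[0,L]$ and have length greater than $\delta$. On each of them $\widehat V_n$ oscillates by at most $4x+|\zeta^n_{\kappa_0}|$, and $\zeta^n_{\kappa_0}\to0$ almost surely. As $x$ is arbitrary, this is the modulus condition for $J_1$ tightness (\cite{EK}, Chapter 3, Corollary 7.4). By \eqref{eclose}, the finite-dimensional distributions converge to those of $V$. Hence $\widehat V_n\dto V$.

Let $f$ be continuous and vanish near $0$. The continuous mapping theorem gives
\begin{equation}\label{ecm}
\Bigl(\widehat V_n(1),\sum_{t=1}^nf(\zeta^n_t)\Bigr)\dto\Bigl(V(1),\sum_{s\le1}f(\Delta V(s))\Bigr).
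\end{equation}
If $f$ is bounded and vanishes on $[-4x,4x]$, the sum on the left is bounded by $\|f\|_\infty N_n(1)$, so its expectation converges. By \eqref{ejump}, this is the first relation in \eqref{echar}.

Taking $f(y)=y-\chi(y)$ in \eqref{ecm} shows that $\sum_{t=1}^n\chi(\zeta^n_t)$ converges in law to $V(1)-\sum_{s\le1}f(\Delta V(s))$. This variable has mean $b$. Choose $x=1/4$. The jumps strictly between $\kappa_j$ and $\kappa_{j+1}$ are left unchanged by $\chi$, and their running sum stays in $[-1/2,1/2]$. Thus $|\sum_{t=1}^n\chi(\zeta^n_t)|\le2N_n(1)$. Again the expectations converge, which gives the second relation.
\end{proof}

\section{Stable limit theorem}\label{S3}

From now on, $G$ is a nondegenerate stable law of index $\alpha\in(0,2)$ with triple $(0,\nu,b)$, and $V$ is the L\'evy process with $V(1)\sim G$. The constants $a_n>0$ tend to infinity. Unless stated otherwise, $c_n=a_n$.

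We use the classical criterion for triangular arrays (\cite{GK}; \cite{Ka}, Chapter 15). If $\xi_{n,1},\dots,\xi_{n,k_n}$ are independent copies of $\xi_n$ and $k_n\to\infty$, then their sum converges in law to $G$ if and only if
\begin{equation}\label{earray}
k_n\Pr(\xi_n\in\cdot\,)\vto\nu,\qquad k_n\E\chi(\xi_n)\to b,\qquad
\lim_{u\downarrow0}\limsup_nk_n\E[\xi_n^2;|\xi_n|\le u]=0 .
\end{equation}
For the array in \eqref{eC}, the first two relations are exactly \eqref{echar}.

\subsection{Norming constants}

Under \eqref{eS}, the regular variation in the next lemma is a result of Ibragimov; see \cite{IL}, Theorem 18.1.1. We give the proof because the centering constants are needed too.

\begin{lem}\label{Lnorm}
Suppose that \eqref{eS} or \eqref{eC} holds. Then $(a_n)$ varies regularly with index $1/\alpha$. For every $\gamma\in(0,\min(1,1/\alpha))$ there is a $C$ such that
\begin{equation}\label{ePotter}
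a_t+t|\mu_t-\mu_n|\le Ca_n(t/n)^\gamma,\qquad1\le t\le n .
\end{equation}
In particular, $|\mu_n|/a_n\le Cn^{-\gamma}$. If $\alpha\ne1$, then $\mu_n=\mu+O(a_n/n)$ for some $\mu$, and we may take $\mu=0$ when $\alpha<1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{elocal}
a_{n'}/a_n\to\lambda^{1/\alpha}\quad\text{and}\quad\mu_{n'}-\mu_n=O(a_n/n)\qquad\text{whenever }n'/n\to\lambda\in(0,\infty).
\end{equation}

Assume \eqref{eS}, and put $u(n)=a_n^\alpha$. As in Lemma~\ref{Lfidi}, the normalized sums over two adjacent intervals of lengths $s,t\to\infty$ are asymptotically independent. By convergence of types, $u(s+t)\sim u(s)+u(t)$ as $\min(s,t)\to\infty$. So $u(jm)\sim ju(m)$ for fixed $j$, and $\liminf u(s+t)/u(s)\ge1$. Take $m=\lfloor n/k\rfloor$ with $k$ large. Compare $n$ with $(k\pm1)m$ and $n'$ with $(\lfloor\lambda k\rfloor\pm2)m$. Letting $n\to\infty$ and then $k\to\infty$ gives $u(n')/u(n)\to\lambda$.

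Next put $d_t=t(\mu_t-\mu_n)$ for $1\le t\le n$, and $d_0=0$. Since the variables $(S_t-t\mu_t)/a_t$ are tight, $|d_{s+t}-d_s-d_t|\le Ca_n$ for $s+t\le n$. Also $d_n=0$. Let $t$ maximize $|d_t|$. Considering $d_{2t}$ if $t\le n/2$, and $d_{2(n-t)}$ otherwise, gives $|d_t|\le3Ca_n$. This proves \eqref{elocal}.

Assume instead \eqref{eC}. Put $k=\lfloor n'p\rfloor$ and $\Sigma(y)=\sum_{i\le k}(W_i-\tau_iy)$. Then $\Sigma(\mu_n)/a_n\dto V(\lambda)$ and $\Sigma(\mu_{n'})/a_{n'}\dto V(1)$. The $\tau_i$ have mean $1/p$, so
\[
\Sigma(\mu_n)-\Sigma(\mu_{n'})=n'(\mu_{n'}-\mu_n)(1+o_{\Pr}(1)).
\]
It follows that $n'(\mu_{n'}-\mu_n)=O(a_n+a_{n'})$. The two sums therefore differ by a constant plus $o_{\Pr}(a_n+a_{n'})$. Dividing by $a_n+a_{n'}$ and comparing the scales of the limits along subsequences gives \eqref{elocal}.

Thus $(a_n)$ varies regularly, and $|\mu_t-\mu_n|\le Ca_n/n$ for $n/2\le t\le n$. Potter's bound gives $a_t\le Ca_n(t/n)^\gamma$. Telescoping gives
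\[
|\mu_t-\mu_n|\le C\sum_{j\ge0:\,2^jt\le n}\frac{a_{2^jt}}{2^jt},
\]
and \eqref{ePotter} follows because $\gamma<1$. If $\alpha>1$, the last sum is $O(a_t/t)$, so $\mu_n$ converges at the stated rate. If $\alpha<1$, it is $O(a_n/n)$, and we take $t=1$.
\end{proof}

We fix $\gamma\in(1/2,\min(1,1/\alpha))$. This is possible because $\alpha<2$.

\subsection{Main theorem}

\begin{theo}\label{Tmain}
Let $(\Phi_t)$ be absolutely regular, and let $A$ be any uniform set. Then, for any $a_n\to\infty$ and any $\mu_n$, relations \eqref{eS} and \eqref{eC} are equivalent. When they hold, $\widehat V_n\dto V$ in the $J_1$ topology.
\end{theo}

\begin{proof}
\emph{Necessity of \eqref{eC}.} Assume \eqref{eS}. By \eqref{ePotter}, the variables $Z^n_t$ with $t\le n$ are tight. By Lemma~\ref{Lfidi}, the finite-dimensional distributions of $V_n$ converge to those of $V$. By Lemma~\ref{Ltransfer}, Condition~\ref{Ccont} holds. Theorem~\ref{Tskel} now gives $\widehat V_n\dto V$ and \eqref{echar}.

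It remains to check the last relation in \eqref{earray}. For all $m\ge1$,
\[
\Pr(A,\ |W-\tau\mu_m|>a_m)\le C/m,\qquad\Pr(A,\ \tau>m)\le1/m .
\]
If $m\le n$ and neither event occurs, then $|Z^n_\tau|\le C(m/n)^\gamma$ on $A$, by \eqref{ePotter}. Choosing $m$ of order $ny^{1/\gamma}$, we obtain
\[
n\Pr(A,\ |Z^n_\tau|>y)\le Cy^{-1/\gamma},\qquad0<y\le1;
\]
for $y=O(n^{-\gamma})$ this bound is trivial. Hence $n\E[(Z^n_\tau)^2;A,|Z^n_\tau|\le u]\le Cu^{2-1/\gamma}$, which tends to zero with $u$.

\emph{Sufficiency of \eqref{eC}.} Assume \eqref{eC}, and put $\xi_n=(W-\tau\mu_n)/a_n$. Then
\begin{equation}\label{exi}
n\Pr(A,\ \xi_n\in\cdot\,)\vto\nu,\qquad n\E[\chi(\xi_n);A]\to b .
\end{equation}
We do not yet know that $S_n$ fluctuates on the scale $a_n$. So we begin with its own scale. Let $c_n$ be the smallest $c\ge a_n$ such that
\[
\max_{1\le t\le n}\Pr(|S_t-t\mu_n|>c)\le1/20 ,
\]
and define $Z^n$ with this $c_n$. By Lemma~\ref{Lnorm}, $\mu_n/c_n\to0$.

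\emph{Step 1: tightness on the scale $c_n$.} Lemma~\ref{Ltransfer} gives $\theta_n(\lfloor n/2\rfloor,2)\le1/10+o(1)$. By Lemma~\ref{Lott} with $x=2$, the variables $N_n(1)$ are tight. By \eqref{ejump}, \eqref{exi} and $c_n\ge a_n$, so are the variables $\max_{1\le t\le n}|\zeta^n_t|$. Moreover,
\[
\sup_{s\le1}|\widehat V_n(s)|\le N_n(1)\Bigl(4+\max_{1\le t\le n}|\zeta^n_t|\Bigr).
\]
In view of \eqref{eclose}, the family of all $Z^n_t$ with $t\le n$ is tight. Lemmas~\ref{Lfidi} and~\ref{Ltransfer} show that subsequential limits exist and that Theorem~\ref{Tskel} applies to each of them.

\emph{Step 2: the ratio $R_n=c_n/a_n$ is bounded.} Suppose it is not. Choose a subsequence along which $R_n=\max_{m\le n}R_m\to\infty$ and $Z^n_{\lfloor n\cdot\rfloor}$ has a finite-dimensional limit $V'$. Here $Z^n_\tau=\xi_n/R_n$. For $R\ge1$, the difference $\chi(y/R)-\chi(y)/R$ vanishes on $[-1,1]$ and is bounded in modulus by $\min(1,|y|/R)$. So \eqref{exi} implies
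\[
n\Pr(A,\ Z^n_\tau\in\cdot\,)\vto0,\qquad n\E[\chi(Z^n_\tau);A]\to0 .
\]
By Theorem~\ref{Tskel}, $V'$ has triple $(v,0,0)$. That is, $V'=\sqrt v\,B$ with $B$ a standard Brownian motion.

Eventually $c_n/2\ge a_n$. By minimality of $c_n$, there are $t_n\le n$ with $\Pr(|Z^n_{t_n}|>1/2)>1/20$. Together with \eqref{econt}, this shows that $v>0$.

Fix $L>1$ and put $m=\lfloor n/L\rfloor$. By \eqref{ePotter},
\[
\frac{S_m-m\mu_m}{c_n}=Z^n_m+O(1/R_n)\dto\sqrt v\,B(1/L).
\]
On the other hand, $\Pr(|S_m-m\mu_m|>c_m)\le1/20$, and $c_m/c_n\le a_m/a_n\to L^{-1/\alpha}$ because $R_m\le R_n$. Therefore
\[
\Pr\bigl(\sqrt v\,|B(1)|>L^{1/2-1/\alpha}\bigr)\le1/20 .
\]
Since $\alpha<2$, this is false for large $L$.

\emph{Step 3: there is no Gaussian component.} By Steps 1 and 2, the variables $(S_t-t\mu_n)/a_n$ with $t\le n$ are tight. We may now return to $c_n=a_n$. By Lemmas~\ref{Lfidi} and~\ref{Ltransfer}, Theorem~\ref{Tskel} and \eqref{exi}, every subsequential limit $V'$ has triple $(v,\nu,b)$ for some $v\ge0$.

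Let $\mathcal K$ be the closure of the set of laws of $Z^m_m$, $m\ge1$. It is compact. For $m=\lfloor n/L\rfloor$, the difference $Z^m_m-(a_n/a_m)Z^n_m$ is deterministic and bounded in $n$. Hence $\mathcal K$ contains a translate of the law of $L^{1/\alpha}V'(1/L)$, for every $L>1$. The characteristic function of this law is bounded in modulus by $\exp(-vL^{2/\alpha-1}z^2/2)$. Characteristic functions of laws in $\mathcal K$ are equicontinuous at $0$, so $v=0$. All subsequential limits thus coincide with $V$, and \eqref{eS} follows.
\end{proof}

\begin{cor}\label{Cdoa}
Let $(\Phi_t)$ be absolutely regular, and let $A$ be any uniform set. The following conditions on the law of $(W,\tau)$ under $\Pr(\,\cdot\mid A)$ are necessary and sufficient for $(X_t)$ to be attracted to an $\alpha$-stable law.
\begin{itemize}
\item[(1)] For $0<\alpha<1$: $W$ is regularly varying with index $\alpha$.
\item[(2)] For $1<\alpha<2$: $W$ is integrable, and $W-\mu\tau$ is regularly varying with index $\alpha$, where $\mu=\E[W;A]$.
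\item[(3)] For $\alpha=1$, provided $\E[\tau^{1+\eps};A]<\infty$ for some $\eps\in(0,1)$: $W$ is regularly varying with index $1$.
\end{itemize}
\end{cor}

For $\alpha=1$ without the moment condition on $\tau$, the criterion is \eqref{eC} itself. If $X_1$ is integrable, then $\mu=\E X_1$ by \eqref{eKac}.

\begin{proof}
Let $\alpha\ne1$, with $\mu=0$ if $\alpha<1$. If the stated condition holds, the theorem for i.i.d.\ summands gives \eqref{eC} with $\mu_n=\mu$. Conversely, assume \eqref{eC} and take $\mu$ from Lemma~\ref{Lnorm}. Then $|Z^n_\tau-(W-\mu\tau)/a_n|\le C\tau/n$. By \eqref{elong} and \eqref{echar},
\[
n\Pr\bigl(A,\ (W-\mu\tau)/a_n\in\cdot\,\bigr)\vto\nu,
\]
which is regular variation. If $\alpha>1$, then $W$ is integrable. Since $a_n=o(n)$, the law of large numbers and \eqref{eC} give $\E[W-\mu\tau;A]=0$.

Let $\alpha=1$, and take $\gamma>1/(1+\eps)$. Under \eqref{eC}, $|Z^n_\tau-W/a_n|\le C\tau n^{-\gamma}$, and $n\Pr(A,\tau>\delta n^\gamma)\to0$. So $W$ is regularly varying. Conversely, if $W$ is regularly varying with index $1$, then $a_n^{-1}\sum_{i\le np}(W_i-\mu_n/p)$ has a $1$-stable limit, with $a_n=n^{1+o(1)}$ and $|\mu_n|\le n^{o(1)}$. The Marcinkiewicz--Zygmund law gives $\sum_{i\le np}(\tau_i-1/p)=o(n^{1/(1+\eps)})$ almost surely, and \eqref{eC} follows.
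\end{proof}

\subsection{Removing the clusters}

The idea is to move the sum over each cycle to the end of that cycle, leaving only a drift behind. For $\alpha=1$ the drift depends on the time scale, and it has to be spread over the cycle in a dyadic pattern.

\begin{theo}\label{Tcob}
Let $(\Phi_t)$ be absolutely regular, and suppose that \eqref{eS} holds. Then there is an $\F_0$-measurable real random variable $g$, with $\Pr(g\ne0)$ as small as we please, such that $Y_t=X_t+g\circ T^t-g\circ T^{t-1}$ has the following properties:
\begin{itemize}
\item[(a)] $a_n^{-1}\sum_{t=1}^{\lfloor n\cdot\rfloor}(Y_t-\mu_n)\dto V$ in the $J_1$ topology;
\item[(b)] $n\Pr(Y_0/a_n\in\cdot\,)\vto\nu$;
\item[(c)] for every $u>0$ and every $r_n=o(n)$,
\[
\Pr\Bigl(\max_{1\le|t|\le r_n}|Y_t|>ua_n\Bigm||Y_0|>ua_n\Bigr)\to0;
\]
\item[(d)] for every $\delta>0$,
\[
\lim_{u\downarrow0}\limsup_n\Pr\Bigl(\max_{k\le n}\Bigl|\sum_{t=1}^k\bigl(Y_t1_{\{|Y_t|\le ua_n\}}-\E Y_t1_{\{|Y_t|\le ua_n\}}\bigr)\Bigr|>\delta a_n\Bigr)=0 .
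\]
\end{itemize}
Consequently, $(X_t)$ is attracted to a non-Gaussian stable law if and only if it differs by a coboundary from a sequence that satisfies all the hypotheses of \cite{BKS}, Theorem 3.4, and whose tail process vanishes at all nonzero lags.
\end{theo}

\begin{proof}
We first construct numbers $f(i)$, $i\ge1$, with partial sums $F(h)=\sum_{i=1}^hf(i)$. For each $u>0$ and all large $n$, they will satisfy
\begin{align}
|F(h)-h\mu_n|&\le Ca_n(h/n)^\gamma,&&0\le h\le n,\label{eF1}\\
\#\{i\le h:|f(i)|>ua_n\}&\le C_uh/n,&&h\ge0,\label{eF2}\\
\Bigl|\sum_{i=1}^h\chi(f(i)/a_n)-h\mu_n/a_n\Bigr|&\le C(1+h/n),&&h\ge0.\label{eF3}
\end{align}
For $\alpha\ne1$, the constant $f(i)=\mu$ will do, by Lemma~\ref{Lnorm}. For $\alpha=1$, put
\[
d_0=\mu_1,\qquad d_j=2^j(\mu_{2^j}-\mu_{2^{j-1}})\quad(j\ge1),\qquad f(i)=\sum_{j:\,2^j\mid i}d_j .
\]
Let $2^K\le n<2^{K+1}$, and let $f_K(i)$ be the same sum restricted to $j\le K$. By \eqref{ePotter}, $\sum_{j\le J}|d_j|\le Ca_n(2^J/n)^\gamma$ for $J\le K$. Hence
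\begin{equation}\label{eFK}
\sum_{i=1}^hf_K(i)=\sum_{j\le K}d_j\lfloor h/2^j\rfloor=h\mu_{2^K}+O(a_n)=h\mu_n+O\bigl(a_n(1+h/n)\bigr).
\end{equation}
Taking $n=h$ gives $F(h)=h\mu_h+O(a_h)$, and \eqref{eF1} follows from \eqref{ePotter}. If $|f(i)|>ua_n$, then $i$ is divisible by a power of $2$ that is at least $n/C_u$. This gives \eqref{eF2}. Finally, $\chi(f(i)/a_n)=f_K(i)/a_n$ for all but $O(h/n)$ indices $i\le h$, and both sides are bounded. So \eqref{eF3} follows from \eqref{eFK}.

Take a uniform set $A$ of probability close to one, and put
\[
g=S_{\sigma(0)}+F(-\sigma(0)).
\]
This variable is $\F_0$-measurable and vanishes on $A$. We have $S_t+g\circ T^t=S_{\sigma(t)}+F(t-\sigma(t))$. Cycles meeting $[0,Ln]$ have length $o_{\Pr}(n)$. So, by \eqref{eF1}, the process in (a) differs from $\widehat V_n$ by $o_{\Pr}(1)$, uniformly on $[0,L]$. This proves (a).

On $A$ we have $Y_i=f(i)$ for $1\le i<\tau$, and
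\[
Y_\tau/a_n=Z^n_\tau-e_n,\qquad e_n=\bigl(F(\tau-1)-\tau\mu_n\bigr)/a_n .
\]
On $\{\tau\le\delta n\}$ with $\delta\le1$, we have $|e_n|\le C\delta^\gamma$. Let $\psi$ be bounded and Lipschitz, and vanish on $[-u,u]$. By \eqref{eKac},
\[
n\E\psi(Y_0/a_n)=n\E\Bigl[\sum_{i=1}^\tau\psi(Y_i/a_n);A\Bigr].
\]
The event $\{\tau>\delta n\}$ contributes $o(1)$, by \eqref{eF2} and \eqref{elong}. If $\delta$ is small and $\tau\le\delta n$, the sum equals $\psi(Z^n_\tau-e_n)$. This differs from $\psi(Z^n_\tau)$ by at most $C\delta^\gamma1_{\{|Z^n_\tau|>u/2\}}$. Letting $n\to\infty$ and then $\delta\downarrow0$, we obtain (b) from \eqref{echar}.

In the same way,
\begin{equation}\label{emean}
n\bigl(\E\chi(Y_0/a_n)-\mu_n/a_n\bigr)=n\E\Bigl[\sum_{i=1}^\tau\chi(Y_i/a_n)-\tau\mu_n/a_n;A\Bigr]\to b .
\end{equation}
Indeed, $\{\tau>\delta n\}$ contributes $o(1)$ by \eqref{eF3} and \eqref{elong}. On $\{\tau\le\delta n\}$ with $\delta$ small, the integrand equals $\chi(Z^n_\tau-e_n)+e_n$. This differs from $\chi(Z^n_\tau)$ by at most $C\delta^\gamma1_{\{|Z^n_\tau|>1/2\}}$.

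By (a), the point processes $\sum_{t\ge1}\delta_{(t/n,Y_t/a_n)}$ converge to the Poisson process of jumps of $V$. Call $t$ an exceedance if $|Y_t|>ua_n$. The number of exceedances in $[1,3n]$ converges in law, and by (b) its mean converges to the mean of the limit. It is therefore uniformly integrable. With probability tending to one, no two of these exceedances are within distance $r_n$. So the expected number of exceedances in $(n,2n]$ that have another one within distance $r_n$ tends to zero. By stationarity and (b), this is (c).

Let $V^{(u)}$ be $V$ with its jumps of modulus greater than $u$ removed. By (a),
\[
a_n^{-1}\sum_{t=1}^{\lfloor n\cdot\rfloor}\bigl(Y_t1_{\{|Y_t|\le ua_n\}}-\mu_n\bigr)\dto V^{(u)} .
\]
By (b) and \eqref{emean}, the mean of the left-hand side at time $1$ tends to
\[
b+\int\bigl(x1_{\{|x|\le u\}}-\chi(x)\bigr)\nu(\rmd x)=\E V^{(u)}(1).
\]
The centered processes thus converge to a martingale whose variance at time $1$ is $\int_{|x|\le u}x^2\nu(\rmd x)$. Doob's inequality gives (d).

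We turn to the last assertion. Properties (b) and (c) give joint regular variation, with a tail process that vanishes at nonzero lags. They also give Condition 2.1 of \cite{BKS}. Property (d) is their Condition 3.3. For their Condition 2.2, let $r_n\to\infty$ with $r_n=o(n)$. Let $\psi(s,x)\ge0$ be continuous on $[0,1]\times[-\infty,\infty]$ and vanish for small $|x|$. By (b) and (c), uniformly in $s$,
\[
1-\E\exp\Bigl(-\sum_{i=1}^{r_n}\psi(s,Y_i/a_n)\Bigr)=\frac{r_n}{n}\Bigl(\int(1-e^{-\psi(s,x)})\nu(\rmd x)+o(1)\Bigr).
\]
So the product of these expectations over $s=kr_n/n$, $k\le n/r_n$, converges to the Laplace functional of the limiting Poisson process. So does $\E\exp(-\sum_{t=1}^n\psi(t/n,Y_t/a_n))$, as that condition requires. Conversely, for a sequence with these properties the theorem of \cite{BKS} gives a nondegenerate stable limit, and a coboundary changes $S_n$ only by a tight term.
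\end{proof}

\subsection{The $J_1$ and $M_1$ topologies}

We now ask when no coboundary is needed. For the $J_1$ topology, put $\Delta(x,y,z)=\min(|y-x|,|z-y|)$. For the $M_1$ topology, let $\Delta(x,y,z)$ be the distance from $y$ to the segment with endpoints $x$ and $z$. Both functions are $2$-Lipschitz in the maximum norm. Put
\[
w_n(\delta)=\sup\bigl\{\Delta(V_n(s_1),V_n(s_2),V_n(s_3)):0\le s_1\le s_2\le s_3\le1,\ s_3-s_1\le\delta\bigr\}.
\]
We recall Skorohod's criterion (\cite{Sk56}, Section 3.2; see also \cite{Wh}). Suppose the finite-dimensional distributions of $V_n$ converge to those of $V$. Then $V_n\dto V$ in $D[0,1]$ with the given topology if and only if $w_n(\delta)$ and the oscillations of $V_n$ on $[0,\delta]$ and $[1-\delta,1]$ tend to zero in probability, as $n\to\infty$ and then $\delta\downarrow0$.

The corresponding quantity for one cycle is
\[
O_n=\max_{0\le i\le j\le k\le\tau}\Delta(Z^n_i,Z^n_j,Z^n_k).
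\]

\begin{theo}\label{Ttop}
Let $(\Phi_t)$ be absolutely regular, and let $A$ be any uniform set. For either of the two topologies, $V_n\dto V$ in $D[0,1]$ if and only if \eqref{eC} holds and
\begin{equation}\label{eosc}
n\Pr(A,\ O_n>\eps)\to0\qquad\text{for every }\eps>0 .
\end{equation}
\end{theo}

For the $M_1$ topology, \eqref{eosc} is the exact replacement for the sign condition of \cite{BKS}.

\begin{proof}
Assume \eqref{eC} and \eqref{eosc}. The finite-dimensional distributions converge by Theorem~\ref{Tmain} and \eqref{eclose}. Define the $\kappa_j$ with $x=\eps$. For small $\delta$ and large $n$, the following statements hold with probability close to one, by \eqref{elong}, \eqref{eosc} and \eqref{espace}:
\begin{itemize}
\item $|Z^n_t|\le\eps$ for $0\le t\le\kappa_0$;
\item every cycle starting in $[0,2n]$ has length less than $\delta n/4$, and its value of $O_n$ is at most $\eps$;
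\item $\kappa_{j+1}-\kappa_j>\delta n$ whenever $\kappa_j\le2n$.
\end{itemize}
Call a cycle exceptional if it ends at some $\kappa_j$ with $j\ge1$. Over any other cycle the increment of $Z^n$ is at most $4\eps$ in modulus, so $Z^n$ stays within $5\eps$ of its initial value. Between consecutive exceptional cycles, and before the first one, $Z^n$ therefore oscillates by at most $14\eps$.

An interval of length $\delta n/2$ meets at most one exceptional cycle. If it meets one, moving any of its points to the nearest point of that cycle changes $Z^n$ by at most $14\eps$. In either case we get $w_n(\delta/3)\le29\eps$. No exceptional cycle meets $[0,\delta n/2]$, which controls the oscillation near $0$. By stationarity, the oscillation near $1$ is controlled as well. Skorohod's criterion now gives $V_n\dto V$.

Conversely, let $V_n\dto V$. Then \eqref{eS} holds, and hence \eqref{eC}. By \eqref{elong}, there are $h_n=o(n)$ with $n\Pr(A,\tau>h_n)\to0$. Let $B_n(\eps)$ be the event that $\Delta(Z^n_i,Z^n_j,Z^n_k)>\eps$ for some $0\le i\le j\le k\le n$ with $k-i\le h_n$. By Skorohod's criterion, $\Pr(B_n(\eps))\to0$ for every $\eps>0$. Replacing indices smaller than $m$ by $m$ shows that
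\[
\Pr_0(B_n(\eps))\le\Pr_0\Bigl(\max_{1\le i\le m}|Z^n_i|>\eps/8\Bigr)+\beta_m+\Pr(B_n(\eps/2)).
\]
Thus $\eta_n=\esssup_A\Pr_0(B_n(\eps))\to0$.

Let $K_n$ count the cycles contained in $[0,n]$ that have length at most $h_n$ and a value of $O_n$ greater than $\eps$. The end of the $j$th such cycle is a stopping time and a visit. Hence $\Pr(K_n\ge j+1)\le\eta_n\Pr(K_n\ge j)$, and
\[
(n-h_n)\Pr(A,\ O_n>\eps,\ \tau\le h_n)\le\E K_n\le\frac{\Pr(B_n(\eps))}{1-\eta_n}\to0 .
\]
This proves \eqref{eosc}.
\end{proof}

\subsection{Discussion of the conditions}

\subsubsection{On the uniform set}
By Lemma~\ref{Lexist}, Condition~\ref{Cunif} does not restrict the sequence. It only says where to cut it. Property (U2) cannot be dropped. For example, let $X_t=\xi_t-\xi_{t-1}$ with i.i.d.\ stable $\xi_t$. The whole space satisfies (U1), and $X_1$ is stable, yet $S_n$ is tight.

\subsubsection{On the index}
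Theorem~\ref{Tmain} is false for Gaussian $G$. For an irreducible aperiodic finite Markov chain, the whole space is a uniform set, while the limiting variance depends on the covariances. For $\alpha<2$, Steps 2 and 3 of the proof show that any such contribution is of smaller order than $a_n$.

\subsubsection{On absolute regularity}
Under strong mixing alone, Theorem~\ref{Tcob} fails (Example~\ref{Xcounter}). A logarithmic rate, such as $\mix(m)=O((\log m)^{-1-\eps})$, is enough to restore it.

\begin{theo}\label{Tstrong}
Suppose that $\sum_{m\ge1}\mix(m)/m<\infty$ and that \eqref{eS} holds. Then there are events $A\in\F_0$, of probability arbitrarily close to one, for which \eqref{eC} holds and $\widehat V_n\dto V$ in the $J_1$ topology. All conclusions of Theorem~\ref{Tcob} remain valid.
\end{theo}

The proof needs a large deviation bound that disregards a minority of the points of a path. Let $(Z_t)_{t\in\ZZ}$ be a path and $I$ a finite interval of integers. Call $I$ \emph{$x$-flat} if there is a real $z$, called a center, such that $|Z_t-z|\le x$ for all but at most $|I|/8$ points $t\in I$. Put $\mix(0)=1$ and $\bar\mix(r)=r^{-1}\sum_{m=0}^{r-1}\mix(m)$.

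\begin{lem}\label{Lflat}
There are absolute constants $\eps>0$ and $C_0$ with the following property. Let $Z_t=(S_t-ty)/c$ with $y$ real and $c>0$. Let $n\ge1$ be real, and suppose that $\Pr(|Z_t|>t^\gamma)\le\eps^2$ for $1\le t\le n$. Then, for every power $r$ of $2$,
\[
\Pr\bigl([0,r)\text{ is not $n^\gamma$-flat}\bigr)\le C_0\bigl(r/n+\bar\mix(r)\bigr).
\]
\end{lem}

\begin{proof}
We use induction on $r$, for all $n$ at once. Put
\[
L=64,\qquad r'=r/L,\qquad x=n^\gamma/(4L),\qquad n'=x^{1/\gamma}\ge n/(4L)^2 .
\]
Take $\eps\le1/8$ and $C_0\ge(4L)^2$. The claim is then trivial if $r\le L$ or $r>n'$, so assume $L<r\le n'$. Note that $\Pr(|Z_t|>x)\le\eps^2$ for $|t|\le n'$.

Consider the intervals $I_j=[jr'/2,jr'/2+r')$ for $0\le j\le2L-2$. Suppose they are all $x$-flat. Neighbors then share a point that is exceptional for neither, so their centers differ by at most $2x$. The intervals with even $j$ tile $[0,r)$, so $[0,r)$ is $4Lx$-flat. Let $D$ be the event in the lemma. We have shown that $D$ implies that some $I_j$ is not $x$-flat.

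Fix $I_j=[u,u+r')$. Let $E$ be the event that it is not $x$-flat, and let $q=\Pr(E)$; we may assume $q>0$. Markov's inequality, with center $Z_u$, gives $q\le8\eps^2\le\eps$. Put $s=u-r'$ and $s'=u+2r'$. We claim that
\begin{equation}\label{enet}
q^*:=\Pr(E,\ |Z_{s'}-Z_s|>3x)\le5\eps q+2\mix(r')+6r'/n' .
\end{equation}
Let $N=\lfloor\min(n'/(3r'),\eps/q)\rfloor\ge1$ and $s_i=3ir'$. For $1\le i\le N$, let $E_i$ be the translate of $E$ under which $[s,s']$ becomes $[s_{i-1},s_i]$. Let $H_i$ be the event that $E_i$ occurs, that no $E_l$ with $l<i$ occurs, and that
\[
|Z_{s_{i-1}}|\le x,\qquad|Z_{s_i}-Z_{s_{i-1}}|>3x,\qquad|Z_{s_N}-Z_{s_i}|\le x .
\]
The requirements concerning times up to $s_{i-1}$ fail with probability at most $Nq+\eps^2\le2\eps$. The requirement concerning times after $s_i$ fails with probability at most $\eps$. Both are separated from $E_i$ by a gap of length at least $r'$. Hence $\Pr(H_i)\ge q^*-3\eps q-2\mix(r')$. The $H_i$ are disjoint and imply $|Z_{s_N}|>x$, so their probabilities add up to at most $\eps^2$. Since $1/N\le6r'/n'+2q/\eps$, we get \eqref{enet}.

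Let $B^-$ be the event that $|Z_t-Z_s|>x$ for more than $r/32$ points $t\in[s-r,s)$. Define $B^+$ in the same way with $Z_{s'}$ and $(s',s'+r]$. Then $\Pr(B^\pm)\le32\eps^2\le4\eps$, so $\Pr(E\cap B^\pm)\le4\eps q+\mix(r')$. Suppose neither occurs and $|Z_{s'}-Z_s|\le3x$. Then $|Z_t-Z_s|\le4x$ for all but $r/16+3r'<r/8$ points of $[0,r)$, and $D$ does not occur. Summing over $j$, we find
\[
\Pr(D)\le2L\bigl(13\eps q+4\mix(r')+6r'/n'\bigr).
\]
By induction, $q\le C_0(r'/n'+\bar\mix(r'))$. Also $r'/n'\le16Lr/n$ and $\mix(r')\le\bar\mix(r')\le L\bar\mix(r)$. Therefore
\[
\Pr(D)\le32L^2(13\eps C_0+6)\bigl(r/n+\bar\mix(r)\bigr).
\]
The choice $\eps=1/(832L^2)$, $C_0=384L^2$ closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstrong}]
In the necessity part of Theorem~\ref{Tmain} and in Theorem~\ref{Tcob}, the uniformity of $A$ was used only through Condition~\ref{Ccont}. So it suffices to find large sets that satisfy that condition.

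By \eqref{eS} and \eqref{ePotter}, there is a $K$ such that Lemma~\ref{Lflat} applies, for every integer $n$, with $y=\mu_n$ and $c=Ka_nn^{-\gamma}$. Take $n=n_k=k^22^k$ and $r=2^{k+1}$. The mixing rate gives $\sum_k\bar\mix(2^k)<\infty$. By the Borel--Cantelli lemma, almost surely for all large $k$, the interval $[0,2^{k+1})$ is $Ka_{n_k}$-flat for the path $S_t-t\mu_{n_k}$, with some center $z_k$. Two successive intervals share a point that is exceptional for neither. By \eqref{ePotter}, $|z_{k+1}-z_k|\le Ca_{n_{k+1}}$, and so $z_k=O(a_{n_k})$.

Let $M_k$ be the lower median of the numbers $S_t-t\mu_{n_k}$ with $2^k\le t<2^{k+1}$. At most a quarter of these points are exceptional, so $M_k=O(a_{n_k})$ almost surely. With $J_k=(n_k,n_{k+1}]\cap\ZZ$, the variable
\[
M^*=\sup_{k\ge1}\max_{t\in J_k}|M_k|/a_t
\]
is therefore finite. For $k\ge1$, put
\[
H_k(\lambda)=\frac1{|J_k|}\sum_{t\in J_k}1_{\{|S_t-t\mu_t-M_k|>\lambda a_t\}} .
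\]
By \eqref{eS} and the finiteness of $M^*$, $\sup_k\E H_k(\lambda)\to0$ as $\lambda\to\infty$. The variable $H_k(\lambda)$ takes values in $[0,1]$ and depends only on the $X_i$ with $i>2^k$. Hence $\E|\E_0H_k(\lambda)-\E H_k(\lambda)|\le2\mix(2^k)$, which is summable in $k$.

For $k\ge0$, let
\[
\Psi_k(\lambda)=\frac1{|J_k|}\sum_{t\in J_k}\Pr_0(|S_t-t\mu_t|>\lambda a_t).
\]
Almost surely, for every integer $\lambda\ge1$,
\[
\limsup_k\Psi_k(2\lambda)\le\sup_k\E H_k(\lambda)+\Pr_0(M^*>\lambda).
\]
The right-hand side tends to zero as $\lambda\to\infty$, and each $\Psi_k(\lambda)$ decreases to zero. Thus $\Psi(\lambda)=\sup_k\Psi_k(\lambda)\to0$ almost surely. By Egorov's theorem, this convergence is uniform on sets $A\in\F_0$ of probability close to one.

Finally, let $h=\lceil\delta n\rceil$ with $\delta$ small. For large $n$ and $1\le t\le2h$, relation \eqref{ePotter} gives $|Z^n_t|\le C\delta^\gamma(1+|S_t-t\mu_t|/a_t)$. Since $n_{k+1}\le8n_k$ for $k\ge1$,
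\[
\theta_n(h,x)\le16\esssup_A\Psi\bigl(x\delta^{-\gamma}/C-1\bigr).
\]
This tends to zero with $\delta$, which is Condition~\ref{Ccont}.
\end{proof}

\section{Examples}\label{S4}

In the first three examples a uniform set can be written down. The last example shows that absolute regularity cannot be replaced by strong mixing.

\begin{ex}[Uniformly mixing sequences]
Suppose $(\Phi_t)$ is $\phi$-mixing at any rate, that is, $\esssup\beta_m\to0$. Suppose also that $\esssup\Pr_0(|X_1|>x)\to0$ as $x\to\infty$. By stationarity and the tower property, (U2) holds on the whole space, which is thus a uniform set. Then $\tau=1$, $W=X_1$ and $\widehat V_n=V_n$. By Theorem~\ref{Tmain}, relation \eqref{eS} holds if and only if it holds for independent copies of $X_1$, and it implies $J_1$ convergence. This covers every function of a $\psi$-mixing sequence with $\psi(1)<\infty$, such as the continued fraction digits under the Gauss measure; compare \cite{Sa,Go10}.
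\end{ex}

\begin{ex}[Moving averages]
Let $X_t=\sum_{j=0}^q\lambda_j\xi_{t-j}$, with i.i.d.\ $\xi_t$ and coefficients of arbitrary signs. Take $\Phi_t=(\xi_t,\dots,\xi_{t-q})$. For large $d$, the event $A=\{\max_{0\le j<q}|\xi_{-j}|\le d\}$ is a uniform set, and on it
\[
W=\Bigl(\sum_{j=0}^q\lambda_j\Bigr)(\xi_1+\cdots+\xi_\tau)+O(1).
\]
A cycle cannot end while the response to a large innovation is in progress. This is why the limit law depends on the coefficients only through their sum, whereas their order matters in \eqref{eosc}.
\end{ex}

\begin{ex}[Markov chains]
Let $(\Phi_t)$ be an irreducible aperiodic Markov chain with kernel $P$. Suppose $PU\le\lambda U+K$ for some $\lambda<1$ and some function $U\ge1$ whose sublevel sets are small. Suppose also that $\varphi$ is bounded on these sets. For large $d$, the event $A=\{U(\Phi_0)\le d\}$ is a uniform set. Indeed, (U1) follows from $U$-uniform ergodicity (\cite{MT}, Chapters 15 and 16), and (U2) follows from the drift inequality and Markov's inequality.

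The return time $\tau$ has an exponential moment. So, for every $\alpha\in(0,2)$, Corollary~\ref{Cdoa} shows that $(X_t)$ is attracted to an $\alpha$-stable law if and only if the sum over one excursion from $\{U\le d\}$ is regularly varying with index $\alpha$. No splitting of the chain is involved. If $\varphi\ge0$, as for squared GARCH processes, then in the $M_1$ case $O_n\le\tau|\mu_n|/a_n\le C\tau n^{-\gamma}$. So \eqref{eosc} holds, and \eqref{eS} implies $M_1$ convergence with no condition on the small values.
\end{ex}

\begin{ex}[Clusters that no coboundary removes]\label{Xcounter}
Let $\rho(m)$ be the maximal correlation between $\F_0$ and $\F^m$, so that $\mix(m)\le\rho(m)$. For each $\alpha\in(0,2)$, we construct a stationary sequence with these properties:
\begin{itemize}
\item $\rho(m)=O(1/\log\log m)$;
\item $n^{-1/\alpha}S_n$ converges to a nondegenerate symmetric $\alpha$-stable law;
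\item for no real random variable $g$ and no norming constants does the partial sum process of $X_t+g\circ T^t-g\circ T^{t-1}$ converge to a nondegenerate L\'evy process in the $M_1$ topology.
\end{itemize}

\emph{Construction.} For $k\ge k_0$, with $k_0$ large, put $r_k=\lceil2^{k\alpha}/k\rceil$ and $R_k=\lfloor2^{k\alpha}/\sqrt k\rfloor$. Let $Q_k(\ell)=w_k/\ell$ be a probability distribution on $\{r_k,\dots,R_k\}$, so that $w_k\sim2/\log k$. Let $\Lambda(\rmd x)=|x|^{-\alpha-1}\rmd x$ on $\{|x|\ge2^{k_0}\}$. Say that $x$ has level $k=k(x)$ if $2^k\le|x|<2^{k+1}$.

Take three independent Poisson processes. The first two consist of \emph{singles} $(t,x)$, with intensity $\Lambda(\rmd x)$ at each $t\in\ZZ$. A single of the first kind contributes $2x$ to $X_t$, and one of the second kind contributes $-x$. The third process consists of \emph{pairs} $(t,x,\ell)$, with intensity $\Lambda(\rmd x)Q_{k(x)}(\ell)$ at each $t$. A pair makes a contribution $2x$ of the first kind to $X_t$, and a contribution $-x$ of the second kind to $X_{t+\ell}$. Each $X_t$ is the sum of its finitely many contributions. The shift of the Poisson processes is ergodic.

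\emph{Mixing.} The \emph{trace} of a Poisson point on a set $J$ of times is the list of the time, kind and value $x$ of its contributions in $J$. The nonempty traces form a Poisson process, which determines $(X_t)_{t\in J}$. Consider the $L^2$ space of the total intensity measure. Let $H_J$ be the subspace of functions that depend only on the trace on $J$ and vanish when it is empty.

Let $f\in H_{(-\infty,0]}$ and $f'\in H_{[m,\infty)}$. Only pairs can have both traces nonempty, so
\[
\langle f,f'\rangle=\int\sum_{s\le0,\ t\ge m}Q_{k(x)}(t-s)f(s,1,x)f'(t,2,x)\,\Lambda(\rmd x).
\]
Because of the singles, $\|f\|^2\ge\int\sum_sf(s,1,x)^2\Lambda(\rmd x)$, and similarly for $f'$. Hilbert's inequality states that the matrix $(1/(i+j+1))_{i,j\ge0}$ has norm $\pi$. It gives
\[
|\langle f,f'\rangle|\le\varrho_m\|f\|\,\|f'\|,\qquad\varrho_m=\pi\max\{w_k:R_k\ge m\}=O(1/\log\log m).
\]
By the Wiener--It\^o expansion (\cite{LP}, Chapter 18), a centered square integrable function of the traces on $J$ is an orthogonal sum of multiple integrals of orders $j\ge1$, with kernels in $H_J^{\otimes j}$. For the $j$th tensor powers, the last inequality holds with $\varrho_m^j$. Hence $\rho(m)\le\varrho_m$.

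\emph{The stable limit.} Move the second contribution of each pair back to its first time. This produces i.i.d.\ symmetric compound Poisson variables with tails asymptotic to a constant times $x^{-\alpha}$. Their $n$th partial sum differs from $S_n$ by at most the sum of $|x|$ over the pairs having exactly one of their times in $[1,n]$. The expected number of such pairs of level $k$ is at most $C\min(k^{-1/2},n2^{-k\alpha})$. For the levels with $2^{k\alpha}>n$, the total expected number tends to zero. For the other levels, the expected sum of $|x|$ is at most $C\sum_{2^{k\alpha}\le n}2^kk^{-1/2}=o(n^{1/\alpha})$. This proves the second property.

\emph{Failure for every coboundary.} Given $g$, choose $d$ with $\Pr(|g|\le d)>1/2$. To a pair $(t,x,\ell)$ attach the three intervals
\[
[t-\ell,t),\qquad[t,t+\ell),\qquad[t+\ell,t+2\ell).
\]
Call the pair \emph{dense} if $|g\circ T^u|\le d$ for more than half of the times $u$ in each of them. Let $\pi_k$ be the intensity of the pairs of level $k$ that are not dense, divided by the intensity of all pairs of level $k$.

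Call a pair of level $k$ \emph{central} if $-r_k<t\le0$. Its three intervals have length $\ell\ge r_k$ and lie in $[-2\ell,2\ell]$. By the ergodic theorem, almost surely all central pairs of sufficiently high level are dense. The expected number $e_k$ of central pairs of level $k$ is of exact order $1/k$. So the number of central pairs with levels in $[K,2K]$ is Poisson, with mean bounded away from $0$ and $\infty$. By uniform integrability, $\sum_{k=K}^{2K}e_k\pi_k\to0$. Hence $\pi_k\to0$ along a subsequence, to which we now restrict $k$.

Let $S'$ be the path obtained by deleting a given pair of level $k$. Call the pair \emph{clean} if $|S'_u-S'_t|\le2^k/10$ for more than half of the times $u$ in each of its intervals. By the Mecke formula (\cite{LP}, Theorem 4.1), under the Palm measure $S'$ has the law of $S$. Moreover, $|u-t|\le2R_k=o(2^{k\alpha})$. By the stable limit theorem just proved and Markov's inequality, the proportion of pairs of level $k$ that are not clean tends to zero.

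Put $n=\lceil2^{k\alpha}\rceil$. The number of pairs of level $k$ with $n/4<t\le n/2$ is Poisson, with mean bounded away from $0$ and $\infty$. The expected number of them that fail to be dense and clean tends to zero. So, with probability bounded away from zero, one of them is both. For that pair, each of the three intervals contains a time at which both defining inequalities hold. At these times $S_u+g\circ T^u$ equals, in order,
\[
S'_t,\qquad S'_t+2x,\qquad S'_t+x,
\]
up to errors of at most $2^k/10+d$. For large $k$, the middle value is at distance at least $2^k/2\sim n^{1/\alpha}/2$ from the segment joining the other two. The three times lie within $3R_k=o(n)$ of each other. This violates Skorohod's criterion for the $M_1$ topology with the norming $n^{1/\alpha}$. By convergence of types, any other admissible norming constants change the normalized path only by a factor bounded away from $0$ and $\infty$ and by a linear function of bounded slope. The criterion therefore fails for them too.

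We do not know the exact strong mixing rate that separates this example from Theorem~\ref{Tstrong}.
\end{ex}

\begin{thebibliography}{99}\small

\bibitem{Aa} Aaronson, J. (1997). \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., Providence.

\bibitem{Al} Aldous, D. (1978). Stopping times and tightness. \emph{Ann. Probab.} \textbf{6} 335--340.

\bibitem{BJMW} Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011). Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields} \textbf{150} 337--372.

\bibitem{BKS} Basrak, B., Krizmani\'c, D. and Segers, J. (2012). A functional limit theorem for dependent sequences with infinite variance stable limits. \emph{Ann. Probab.} \textbf{40} 2008--2033.

\bibitem{BPS} Basrak, B., Planini\'c, H. and Soulier, P. (2018). An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} \textbf{172} 869--914.

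\bibitem{Br} Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} \textbf{2} 107--144.

\bibitem{Da} Davis, R. A. (1983). Stable limits for partial sums of dependent random variables. \emph{Ann. Probab.} \textbf{11} 262--269.

\bibitem{DH} Davis, R. A. and Hsing, T. (1995). Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} \textbf{23} 879--917.

\bibitem{DJ} Denker, M. and Jakubowski, A. (1989). Stable limit distributions for strongly mixing sequences. \emph{Statist. Probab. Lett.} \textbf{8} 477--483.

\bibitem{EK} Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{GK} Gnedenko, B. V. and Kolmogorov, A. N. (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, Cambridge, MA.

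\bibitem{Gor} Gordin, M. I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} 1174--1176.

\bibitem{Go04} Gou\"ezel, S. (2004). Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} \textbf{128} 82--122.

\bibitem{Go10} Gou\"ezel, S. (2010). Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps. \emph{Israel J. Math.} \textbf{180} 1--41.

\bibitem{IL} Ibragimov, I. A. and Linnik, Yu. V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

\bibitem{Ja93} Jakubowski, A. (1993). Minimal conditions in $p$-stable limit theorems. \emph{Stochastic Process. Appl.} \textbf{44} 291--327.

\bibitem{Ja97} Jakubowski, A. (1997). Minimal conditions in $p$-stable limit theorems II. \emph{Stochastic Process. Appl.} \textbf{68} 1--20.

\bibitem{Ka} Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd ed. Springer, New York.

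\bibitem{Ki} Kimbleton, S. R. (1969). A stable limit theorem for Markov chains. \emph{Ann. Math. Statist.} \textbf{40} 1467--1473.

\bibitem{Kr} Krizmani\'c, D. (2014). On functional weak convergence for partial sum processes. \emph{Electron. Commun. Probab.} \textbf{19}, no. 60.

\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.

\bibitem{MZ} Melbourne, I. and Zweim\"uller, R. (2015). Weak convergence to stable L\'evy processes for nonuniformly hyperbolic dynamical systems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} 545--556.

\bibitem{MT} Meyn, S. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge Univ. Press.

\bibitem{MW} Mikosch, T. and Wintenberger, O. (2014). The cluster index of regularly varying sequences with applications to limit theory for functions of multivariate Markov chains. \emph{Probab. Theory Related Fields} \textbf{159} 157--196.

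\bibitem{NST} Nicol, M., Singh, M. and T\"or\"ok, A. (2026). Stable laws for heavy-tailed observables on polynomially mixing billiards. arXiv:2604.19317.

\bibitem{Sa} Samur, J. D. (1984). Convergence of sums of mixing triangular arrays of random vectors with stationary rows. \emph{Ann. Probab.} \textbf{12} 390--426.

\bibitem{Sk56} Skorohod, A. V. (1956). Limit theorems for stochastic processes. \emph{Theory Probab. Appl.} \textbf{1} 261--290.

\bibitem{Sk57} Skorohod, A. V. (1957). Limit theorems for stochastic processes with independent increments. \emph{Theory Probab. Appl.} \textbf{2} 138--171.

\bibitem{TK} Tyran-Kami\'nska, M. (2010). Convergence to L\'evy stable processes under some weak dependence conditions. \emph{Stochastic Process. Appl.} \textbf{120} 1629--1650.

\bibitem{Wh} Whitt, W. (2002). \emph{Stochastic-Process Limits}. Springer, New York.

\end{thebibliography}
\end{document}
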